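\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Mantel's theorem in multipartite graphs: Six parts suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_\ell$ be the least number such that every $\ell$-partite graph with all pairwise edge densities greater than $d_\ell$ contains a triangle. Bondy, Shen, Thomass\'e and Thomassen showed that $d_4\ge 0.51$. Pfender proved that $d_\ell=\frac12$ for $\ell\ge 12$ and asked for the values of $d_\ell$ for smaller $\ell$. We answer this question for every $\ell\ge 6$.
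\begin{itemize}
\item We prove that $d_\ell=\frac12$ for all $\ell\ge 6$. The bound on the number of parts is within one of the best possible.
\item We determine the extremal graphs in the same range. In particular, a triangle-free graph with at least six parts and all pairwise densities at least $\frac12$ is bipartite.
\item For five parts, we show that $\frac12\le d_5\le\frac{15}{28}$. Whether $d_5=\frac12$ remains open.
\end{itemize}
The proofs rest on a quantitative bound for independent sets in tripartite graphs and on an inequality that transfers irregularity of degrees from one part to another.
\end{abstract}

\section{Introduction}

Mantel's theorem says that an $n$-vertex graph with more than $n^2/4$ edges contains a triangle. This paper concerns its analogue for multipartite graphs. If $G$ is an $\ell$-partite graph with finite nonempty parts $V_1,\dots,V_\ell$, the \emph{density} between two parts is
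\[ d(V_i,V_j)=\frac{e(V_i,V_j)}{|V_i||V_j|}. \]
For $\ell\ge3$, let $d_\ell$ be the least real number such that every $\ell$-partite graph with $d(V_i,V_j)>d_\ell$ for all $i\ne j$ contains a triangle. The sequence $d_\ell$ is nonincreasing, and bipartite graphs show that $d_\ell\ge\frac12$ (see Example~\ref{ex:bip}). We call $G$ \textbf{half-dense} if $d(V_i,V_j)\ge\frac12$ for all $i\neq j$.

The problem of determining such densities goes back to Bollob\'as \cite{Bol} (see the account in \cite{NT}). Its systematic study began with Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}, who proved that
\[ d_3=\frac{\sqrt5-1}{2},\qquad d_4\ge 0.51,\qquad \lim_{\ell\to\infty}d_\ell=\frac12 . \]
Their work has been extended in several directions; see \cite{BJT} for counting triangles, \cite{Nagy,CN} for blow-ups of general graphs, \cite{MT} for hypergraphs, and \cite{BFS} for connected and Hamiltonian transversals.

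The difficulty is that the parts span no edges. For parts of equal size, the half-dense condition guarantees only $(1-\frac1\ell)\frac{n^2}{4}$ edges, which is well below Mantel's bound when $\ell$ is small. Moreover, the average of the $\binom\ell2$ densities can exceed $\frac12$ in a bipartite graph, so the densities have to be used individually.

\subsection{How many parts force a triangle?}

Bondy, Shen, Thomass\'e and Thomassen speculated that $d_\ell>\frac12$ for every $\ell$. Pfender \cite{Pfe} disproved this by showing that $d_\ell=\frac12$ for $\ell\ge 12$.\footnote{The preprint version of \cite{Pfe} has $13$ in place of $12$; see also \cite[Section 1.1]{BFS}.} He also proved the corresponding statement for larger cliques and sufficiently many parts, and Narins and Tran \cite{NT} characterized all forbidden graphs for which such a statement holds. Pfender expected that far fewer parts suffice. For triangles, his question is the following.

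\begin{problem}[Pfender \cite{Pfe}]\label{prob}
Determine $d_\ell$ for smaller values of $\ell$. In particular, is $d_5=\frac12$?
\end{problem}

To our knowledge, no value of $d_\ell$ with $4\le\ell\le 11$ was known. Our first result determines six of these eight values.

\begin{theorem}\label{thm:six}
Let $\ell\ge6$. Every $\ell$-partite graph with $d(V_i,V_j)>\frac12$ for all $i\ne j$ contains a triangle. Consequently, $d_\ell=\frac12$.
\end{theorem}

Since $d_4>\frac12$, the least $\ell$ with $d_\ell=\frac12$ is therefore $5$ or $6$. Pfender also described the extremal graphs when the number of parts is large. We show that his description is valid from six parts on.

\begin{theorem}\label{thm:structure}
For $\ell\ge6$, every half-dense triangle-free $\ell$-partite graph is bipartite. More precisely, up to the order of the parts, these graphs are exactly the graphs of Example~\ref{ex:bip}.
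\end{theorem}

\subsection{Five parts}

Applying Mantel's theorem to one random vertex from each part gives $d_\ell\le\lfloor \ell^2/4\rfloor/\binom\ell2$. In particular $d_5\le\frac35$, and we are not aware of a better bound in the literature. We do not settle the case $\ell=5$ of Problem~\ref{prob}, but our method narrows the range considerably.

\begin{theorem}\label{thm:five}
Every $5$-partite graph with $d(V_i,V_j)>\frac{15}{28}$ for all $i\ne j$ contains a triangle. Consequently, $\frac12\le d_5\le\frac{15}{28}<0.536$.
\end{theorem}

\subsection{Applications and our approach}

The parts in Theorem~\ref{thm:six} can be replaced by probability distributions on a single graph. This gives versions, for six different distributions, of the triangle-free case of the Motzkin--Straus inequality \cite{MS} and of an inequality of Katona \cite{Kat} on sums of random vectors. We state them in Section~\ref{sec:app}.

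\paragraph{Our approach.}
Pfender's proof finds two large independent sets and then runs a stability argument, whose error terms require many parts. We do not approximate the graph by a bipartite one. Instead, for each ordered pair $(i,j)$ we measure by a number $P_{ij}$ how far the vertices of $V_i$ exceed half degree into $V_j$, and we regard $(P_{ij})_{j\neq i}$ as the $i$th row of a matrix.

Two facts control this matrix. First, by a lemma from \cite{BSTT}, a vertex can see more than half of at most two other parts. We sharpen this lemma and show that a vertex with two such surpluses has a definite deficit in every remaining part (Lemma~\ref{lem:three}). Second, as in the classical proof of Mantel's theorem, a surplus at one end of an edge forces a deficit at the other end. Summing over the edges between $V_i$ and $V_j$, with weights that retain only the largest surplus of each vertex, transfers row $i$ to row $j$ at a cost of at most $2P_{ij}$ (Lemma~\ref{lem:transfer}).

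We choose $j$ to make $P_{ij}$ as small as possible. With six parts, two of the other entries of row $i$ can pay the cost, and the product of the two largest entries increases strictly from row $i$ to row $j$ unless $P_{ij}=0$. This cannot happen for a row that maximizes the product.

\paragraph{Organization.}
Theorems~\ref{thm:six} and~\ref{thm:structure} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:five} in Section~\ref{sec:five}. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:end} discusses the remaining cases.

\paragraph{Notation.}
Graphs are finite and simple, $N(u)$ is the neighborhood of $u$, and $[\ell]=\{1,\dots,\ell\}$. For a real number $t$, let $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$. We write $\EE_i$ for the average over the vertices of $V_i$. For $u\notin V_j$, put
\[ f_j(u)=\frac{2|N(u)\cap V_j|}{|V_j|}-1\in[-1,1], \]
and for $i\ne j$, put $P_{ij}=\EE_i f_j^+$ and $Q_{ij}=\EE_i f_j^-$. Then
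\begin{equation}\label{eq:PQ}
P_{ij}-Q_{ij}=2d(V_i,V_j)-1,
\end{equation}
so $P_{ij}\ge Q_{ij}\ge0$ in a half-dense graph. \emph{Row $i$} is the list $(P_{ij})_{j\ne i}$, and $\Phi_i$ is the product of its two largest entries. In a triangle-free graph, adjacent vertices have disjoint neighborhoods, so
\begin{equation}\label{eq:edge}
f_k(u)+f_k(v)\le0\qquad\text{for every edge $uv$ with $u,v\notin V_k$.}
\end{equation}

\section{Proofs of Theorems \ref{thm:six} and \ref{thm:structure}}\label{sec:main}

We begin with the extremal graphs, which are those described by Pfender \cite{Pfe}. They show that $d_\ell\ge\frac12$.

\begin{example}\label{ex:bip}
Let each part be a disjoint union $V_i=X_i\cup Y_i$, where
\[ |X_1|\ge|Y_1|,\qquad |X_2|\le|Y_2|,\qquad |X_i|=|Y_i|\ \text{ for } i\ge3. \]
Join all of $X_i$ to all of $Y_j$ whenever $i\ne j$. Then $d(V_1,V_2)\ge\frac12$, and all other densities equal $\frac12$. Finally, delete any set of edges between $V_1$ and $V_2$, subject to keeping $d(V_1,V_2)\ge\frac12$. The resulting graph is bipartite and half-dense.
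\end{example}

\subsection{Independent sets in three parts}

A lemma of Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}, in the form used by Pfender \cite{Pfe}, shows that an independent set in a half-dense triangle-free graph cannot contain more than half of each of three parts. We need the following quantitative form.

\begin{lemma}\label{lem:three}
Let $G$ be a half-dense triangle-free graph with parts $V_1,V_2,V_3$. Let $X$ be an independent set with $|X\cap V_i|=\frac{1+a_i}{2}|V_i|$ for $i\in[3]$. If $a_1\ge a_2>0$, then
\[ a_1+a_2\le 1\qquad\text{and}\qquad a_3\le-\frac{a_2}{2-a_1}. \]
\end{lemma}

\begin{proof}
Write $X_i=V_i\cap X$, $Y_i=V_i\setminus X$, $x_i=\frac{1+a_i}2$ and $y_i=1-x_i$. There is no edge between $X_1$ and $X_2$, so $x_1x_2\le\frac12$. Hence $x_1+x_2=1+x_1x_2-y_1y_2\le\frac32$, which is the first inequality. In particular, $y_1,y_2>0$.

If $a_3\le -a_2$, then the second inequality holds because $2-a_1\ge1$. So assume that $a_3>-a_2$. Then $x_1+x_3>1$, $x_2+x_3>1$ and $x_3>0$. Set
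\[ t_1=\frac{x_3}{y_1},\qquad t_2=\frac{x_3}{y_2},\qquad t_3=1. \]
These numbers satisfy
\begin{equation}\label{eq:t}
t_iy_i\le t_kx_k\qquad\text{for all } i\ne k.
\end{equation}
Indeed, for $i\in\{1,2\}$ the left side is $x_3$, and $t_kx_k\ge x_3$ for every $k$. For $i=3$, inequality \eqref{eq:t} reads $y_3y_k\le x_3x_k$, which is equivalent to $x_3+x_k\ge1$.

Give each vertex of $V_i$ the weight $t_i/|V_i|$, and give a pair of vertices the product of their weights. Thus $X_i$ has weight $t_ix_i$ and $Y_i$ has weight $t_iy_i$. For disjoint sets $S$ and $S'$, let $w(S,S')$ be the total weight of the edges between them, and let $\overline w(S,S')$ be the total weight of the nonadjacent pairs between them.

Let $\{i,j,k\}=[3]$ and $v\in X_k$. Let $C_v$ be the set of non-neighbors of $v$ in $Y_i\cup Y_j$, and let $c_v$ be its weight. As $G$ is triangle-free, $C_v$ meets every edge between $Y_i$ and $Y_j$. By \eqref{eq:t}, both $Y_i$ and $Y_j$ have weight at most $t_kx_k$. Hence $w(Y_i,Y_j)\le t_kx_k\,c_v$. Averaging over $v\in X_k$, we obtain
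\[ w(Y_i,Y_j)\le \overline w(X_k,Y_i\cup Y_j). \]
Add these inequalities for $k=1,2,3$. Since $X$ is independent, it follows that the total weight of the edges of $G$ is at most the total weight of all pairs between $X_i$ and $Y_j$ with $i\ne j$. That is,
\[ \sum_{i<j}t_it_j\,d(V_i,V_j)\le\sum_{i<j}t_it_j(x_iy_j+x_jy_i)=\frac12\sum_{i<j}t_it_j(1-a_ia_j). \]
As $G$ is half-dense, this gives
\[ t_1t_2a_1a_2+a_3(t_1a_1+t_2a_2)\le0. \]
Therefore $a_3=-q$ for some $q>0$, and $\frac1q\le\frac1{t_1a_1}+\frac1{t_2a_2}$. Multiplying by $2x_3=1-q$ and using $a_1\ge a_2$, we get
\[ \frac{1-q}{q}\le\frac{1-a_1}{a_1}+\frac{1-a_2}{a_2}\le\frac{2-a_1-a_2}{a_2}. \]
Thus $\frac1q\le\frac{2-a_1}{a_2}$, which is the second inequality.
\end{proof}

Neighborhoods in a triangle-free graph are independent sets, so Lemma~\ref{lem:three} has the following consequence.

\begin{cor}\label{cor:vertex}
Let $G$ be a half-dense triangle-free graph with $\ell\ge4$ parts, and let $u\in V_i$. At most two of the numbers $f_k(u)$, $k\ne i$, are positive, and $\sum_{k\ne i}f_k^+(u)\le1$. If $k\neq k'$ and $f_k(u)\ge f_{k'}(u)>0$, then for every $j\notin\{i,k,k'\}$,
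\begin{equation}\label{eq:two}
f_{k'}(u)+f_k(u)f_j^-(u)\le 2f_j^-(u).
\end{equation}
\end{cor}

\subsection{Transferring surplus between two parts}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:transfer}
Let $G$ be a half-dense triangle-free graph with $\ell\ge4$ parts. Let $i\ne j$ and $T=[\ell]\setminus\{i,j\}$. Then there are nonnegative numbers $b_k$ and $h_k$, $k\in T$, such that
\begin{itemize}
\item[\rm(a)] $b_k\le P_{ik}$ and $b_k\le 2h_kQ_{jk}$ for every $k\in T$;
\item[\rm(b)] $\sum_{k\in T}b_k\ge\sum_{k\in T}P_{ik}-2Q_{ij}$;
\item[\rm(c)] the sum $\eta=\sum_{k\in T}h_k$ satisfies $\eta\le1$, and $\eta<1$ if $P_{ij}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $u\in V_i$ with $\max_{k\in T}f_k(u)>0$, choose one index $k\in T$ attaining the maximum and put $u$ into a set $U_k$. The sets $U_k$ are pairwise disjoint. For $u\in V_i$, let $\theta(u)=1/(1+f_j^+(u))$, and define
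\[ b_k=\EE_i\bigl[\one_{U_k}\,f_k\,(1-f_j^-)\bigr],\qquad h_k=\EE_i\bigl[\one_{U_k}\,\theta\bigr]. \]
Then $\eta\le\EE_i\theta$. Since $\theta(u)\le1$, with strict inequality whenever $f_j(u)>0$, we obtain (c).

Clearly $0\le b_k\le P_{ik}$. To prove the other inequality in (a), note that
\[ 1-f_j^-(u)=\theta(u)\bigl(1+f_j(u)\bigr)=\theta(u)\,\frac{2|N(u)\cap V_j|}{|V_j|}. \]
By \eqref{eq:edge}, every $v\in N(u)\cap V_j$ satisfies $f_k(u)\le f_k^-(v)$. Therefore
\begin{align*}
b_k&=\frac{2}{|V_i||V_j|}\sum_{u\in U_k}\ \sum_{v\in N(u)\cap V_j}\theta(u)f_k(u)\\
&\le\frac{2}{|V_i||V_j|}\sum_{u\in U_k}\ \sum_{v\in V_j}\theta(u)f_k^-(v)=2h_kQ_{jk}.
\end{align*}

For (b), it suffices to show that every $u\in V_i$ satisfies
\begin{equation}\label{eq:loss}
\sum_{k\in T}f_k^+(u)-\sum_{k\in T}\one_{U_k}(u)f_k(u)\bigl(1-f_j^-(u)\bigr)\le2f_j^-(u).
\end{equation}
By Corollary~\ref{cor:vertex}, at most two of the numbers $f_k(u)$, $k\in T$, are positive. If none is, then the left side of \eqref{eq:loss} is zero. If only $f_k(u)$ is, then the left side equals $f_k(u)f_j^-(u)\le f_j^-(u)$. If $f_k(u)$ and $f_{k'}(u)$ are positive and $u\in U_k$, then \eqref{eq:loss} is exactly \eqref{eq:two}. Averaging \eqref{eq:loss} over $V_i$ proves (b).
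\end{proof}

We shall use Lemma~\ref{lem:transfer} through the following product inequality.

\begin{lemma}\label{lem:product}
In the setting of Lemma~\ref{lem:transfer}, let $A=\max_{k\in T}P_{ik}$, and let $z\ge z'$ be the two largest entries of the list $(Q_{jk})_{k\in T}$. If $B>0$ and $\sum_{k\in T}b_k\ge A+B$, then
\[ AB\le\eta^2zz'. \]
\end{lemma}

\begin{proof}
Choose $r\in T$ with $Q_{jr}=z$, and put $b'=\sum_{k\in T\setminus\{r\}}b_k$. By (a),
\[ b_r\le A,\qquad b_r\le2h_rz,\qquad b'\le2(\eta-h_r)z'. \]
Also $b'\ge(A-b_r)+B>0$, so $z\ge z'>0$. Hence
\[ 2\eta\ge\frac{b_r}{z}+\frac{b'}{z'}\ge\frac{b_r}{z}+\frac{A-b_r}{z'}+\frac{B}{z'}\ge\frac Az+\frac B{z'}\ge2\sqrt{\frac{AB}{zz'}}. \qedhere \]
\end{proof}

\subsection{A regular pair of parts}

We now show that with six parts, some pair of parts has no surplus in either direction.

\begin{proposition}\label{prop:pair}
If $G$ is a half-dense triangle-free graph with $\ell\ge6$ parts, then $P_{ij}=P_{ji}=0$ for some $i\ne j$.
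\end{proposition}

\begin{proof}
Let $\Phi=\max_i\Phi_i$. If $\Phi=0$, then each row has at most one nonzero entry, so at most $\ell$ of the numbers $P_{ij}$ are nonzero. Since $\ell<\binom\ell2$, a pair as required exists. Assume from now on that $\Phi>0$, and call row $i$ \emph{maximal} if $\Phi_i=\Phi$.

\begin{claim}\label{cl:max}
Let row $i$ be maximal, and let $P_{ij}$ be a smallest entry of it. Then $P_{ij}=0$, and row $i$ has exactly two nonzero entries, say $P_{ik}$ and $P_{ik'}$. Moreover, row $j$ is maximal and $P_{jk},P_{jk'}>0$.
\end{claim}

\begin{proof}[Proof of claim]
Apply Lemma~\ref{lem:transfer} to $(i,j)$. We may choose the two largest entries $A=P_{ik}$ and $A'=P_{ik'}$ of row $i$ with $k,k'\in T$, where $A\ge A'>0$. Since $|T|=\ell-2\ge4$, there are at least two further indices in $T$. The corresponding entries of row $i$ are each at least $P_{ij}\ge Q_{ij}$. Thus (b) gives $\sum_{r\in T}b_r\ge A+A'$. By Lemma~\ref{lem:product} with $B=A'$, and since $Q_{jr}\le P_{jr}$ for all $r\in T$,
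\[ \Phi=AA'\le\eta^2zz'\le\eta^2\Phi_j\le\eta^2\Phi. \]
Hence $\eta=1$ and row $j$ is maximal. By (c), we have $P_{ij}=0$.

It follows that $Q_{ij}=0$, so (a) and (b) force $b_r=P_{ir}$ for every $r\in T$. Using (a) again,
\[ \Phi=b_kb_{k'}\le4h_kh_{k'}P_{jk}P_{jk'}\le(h_k+h_{k'})^2\,\Phi. \]
Therefore $P_{jk},P_{jk'}>0$ and $h_k+h_{k'}=1$. For every $r\in T\setminus\{k,k'\}$ we then have $h_r=0$, and so $P_{ir}=b_r=0$.
\end{proof}

Take a maximal row $i$, and let $j,k,k'$ be as in Claim~\ref{cl:max}. Row $j$ is maximal, so by the claim applied to row $j$, it also has exactly two nonzero entries. These are $P_{jk}$ and $P_{jk'}$. Since $i\notin\{k,k'\}$, we conclude that $P_{ji}=0=P_{ij}$.
\end{proof}

Theorem~\ref{thm:six} is now immediate.

\begin{proof}[Proof of Theorem \ref{thm:six}]
If all densities exceed $\frac12$, then $P_{ij}>0$ for all $i\ne j$ by \eqref{eq:PQ}. By Proposition~\ref{prop:pair}, the graph is not triangle-free. Thus $d_\ell\le\frac12$, and Example~\ref{ex:bip} gives equality.
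\end{proof}

\subsection{The extremal graphs}

We first record the structure in the bipartite case. The description in the next lemma is an observation of Pfender \cite{Pfe} (see also \cite{NT}), and we include its short proof.

\begin{lemma}\label{lem:bip}
Let $H$ be a half-dense graph with at least four parts. If $H$ is bipartite, then after reordering the parts it is a graph of Example~\ref{ex:bip}, and it is connected.
\end{lemma}

\begin{proof}
Fix a bipartition $(X,Y)$ of $H$. Put $X_i=X\cap V_i$, $Y_i=Y\cap V_i$ and $\sigma_i=(|X_i|-|Y_i|)/|V_i|$. For $i\ne j$,
\[ \frac12\le d(V_i,V_j)\le\frac{1-\sigma_i\sigma_j}{2}. \]
So at most one $\sigma_i$ is positive and at most one is negative. We may therefore assume that $\sigma_1\ge0\ge\sigma_2$ and $\sigma_i=0$ for $i\ge3$. If $\{i,j\}\ne\{1,2\}$, then both inequalities above are equalities, so all edges between $X_i$ and $Y_j$ are present. This proves the first assertion.

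The sets $X_3,Y_3,X_4,Y_4$ are nonempty, and each of $X_3\cup Y_4$ and $Y_3\cup X_4$ spans a complete bipartite graph. Every vertex outside $V_3\cup V_4$ has neighbors in both of these graphs, and at least one such vertex exists. Hence $H$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $G$ be half-dense and triangle-free with $\ell\ge6$ parts. By Proposition~\ref{prop:pair}, we may assume that $P_{12}=P_{21}=0$. Then also $Q_{12}=Q_{21}=0$. So every vertex of $V_1$ is adjacent to exactly half of $V_2$, and every vertex of $V_2$ is adjacent to exactly half of $V_1$.

Let $uv$ be a uniformly random edge with $u\in V_1$ and $v\in V_2$. Then $u$ is uniform in $V_1$ and $v$ is uniform in $V_2$. Hence for every $k\ge3$,
\[ \EE\bigl[f_k(u)+f_k(v)\bigr]=2d(V_1,V_k)+2d(V_2,V_k)-2\ge0. \]
In view of \eqref{eq:edge}, we have $f_k(u)+f_k(v)=0$ for every edge $uv$ between $V_1$ and $V_2$. Put $W=V_3\cup\dots\cup V_\ell$. We have shown that, for each such edge, the disjoint independent sets $N(u)\cap W$ and $N(v)\cap W$ cover $W$.

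In particular, $G[W]$ is bipartite. It has at least four parts, so it is connected by Lemma~\ref{lem:bip}, and it has a unique bipartition $\{X,Y\}$. Every vertex of $V_1\cup V_2$ lies on an edge between $V_1$ and $V_2$. Its neighborhood in $W$ is therefore $X$ or $Y$, and the two ends of such an edge make different choices. Add to $X$ the vertices whose neighborhood in $W$ is $Y$, and add the others to $Y$. This gives a bipartition of $G$, and Lemma~\ref{lem:bip} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}\label{sec:five}

With five parts, only one entry of row $i$ is left to pay the cost $2Q_{ij}$ in Lemma~\ref{lem:transfer}. We cover the remainder with the gap between $P_{ij}$ and $Q_{ij}$.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $G$ be a triangle-free $5$-partite graph, and suppose that
\[ g:=\min_{i\ne j}\bigl(2d(V_i,V_j)-1\bigr)>0. \]
It suffices to show that $g\le\frac1{14}$. By \eqref{eq:PQ}, we have $P_{ij}\ge Q_{ij}+g\ge g$ for all $i\neq j$.

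Choose $i$ maximizing $\Phi_i$. Let $A\ge A'\ge A''\ge m$ be the entries of row $i$, and let $j$ satisfy $P_{ij}=m$. By Corollary~\ref{cor:vertex} these entries sum to at most $1$, so
\begin{equation}\label{eq:sum}
A+3m\le1.
\end{equation}
Apply Lemma~\ref{lem:transfer} to $(i,j)$. Since $Q_{ij}\le m-g$, part (b) gives
\[ \sum_{k\in T}b_k\ge A+A'+A''-2(m-g)\ge A+B,\qquad\text{where } B:=A'-m+2g>0. \]
Lemma~\ref{lem:product} yields $AB\le zz'$, where $z\ge z'$ are the two largest entries of $(Q_{jk})_{k\in T}$. On the other hand,
\[ \bigl(\sqrt{zz'}+g\bigr)^2\le(z+g)(z'+g)\le\Phi_j\le\Phi_i=AA'. \]
Combining the two estimates, we obtain
\[ A(A'-m+2g)\le\bigl(\sqrt{AA'}-g\bigr)^2. \]
Expanding and using $\sqrt{AA'}\ge m$ gives $Am\ge2g(A+m)-g^2$, that is,
\[ (A-2g)(m-2g)\ge3g^2. \]
Both factors are at least $-g$, so both must be positive. By \eqref{eq:sum} and the AM--GM inequality,
\[ 1\ge A+3m=8g+(A-2g)+3(m-2g)\ge8g+2\sqrt{3\cdot3g^2}=14g. \qedhere \]
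\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Motzkin--Straus inequality for six distributions}

Let $H$ be a triangle-free graph with adjacency matrix $M$. Motzkin and Straus \cite{MS} proved that $x^{\mathsf T}Mx\le\frac12$ for every probability vector $x$ on $V(H)$. This is the case $x_1=\dots=x_6$ of the following statement.

\begin{cor}\label{cor:MS}
If $x_1,\dots,x_6$ are probability vectors on the vertex set of a triangle-free graph $H$ with adjacency matrix $M$, then $x_i^{\mathsf T}Mx_j\le\frac12$ for some $i\ne j$.
\end{cor}

\begin{proof}
Suppose that all these values exceed $\frac12$. By continuity, we may assume that all coordinates are rational, with a common denominator $n$. Let $V_i$ consist of $n\,x_i(v)$ copies of each vertex $v$ of $H$. Join two copies in different parts when the original vertices are adjacent. The resulting $6$-partite graph is triangle-free and has $d(V_i,V_j)=x_i^{\mathsf T}Mx_j$, contrary to Theorem~\ref{thm:six}.
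\end{proof}

Since $d_4>\frac12$, Corollary~\ref{cor:MS} fails for four vectors.

\subsection{Sums of random vectors}

Katona \cite{Kat} proved that independent and identically distributed random vectors $\xi,\xi'$ in Euclidean space satisfy $\Pr(\|\xi+\xi'\|\ge1)\ge\frac12\Pr(\|\xi\|\ge1)^2$. No such bound holds for two different distributions, as the example $\xi'=-\xi$ with $\xi$ constant shows. Combining his graph-theoretic approach with Theorem~\ref{thm:six} gives a statement for arbitrary distributions.

\begin{cor}
Let $\xi_1,\dots,\xi_6$ be independent random vectors in Euclidean space with $\|\xi_i\|\ge1$ almost surely. Then $\Pr(\|\xi_i+\xi_j\|\ge1)\ge\frac12$ for some $i\ne j$.
\end{cor}

\begin{proof}
Suppose not. Let $V_i$ consist of $n$ samples of $\xi_i$, with all $6n$ samples independent. Join two samples in different parts if their sum has norm less than $1$. Each density has variance $O(1/n)$ and a mean that exceeds $\frac12$ and does not depend on $n$. So for large $n$, with positive probability all densities exceed $\frac12$. By Theorem~\ref{thm:six} there is then a triangle $x,y,z$, and
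\[ 3>\|x+y\|^2+\|y+z\|^2+\|z+x\|^2=\|x+y+z\|^2+\|x\|^2+\|y\|^2+\|z\|^2\ge3, \]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\noindent\textbf{Five parts.}
The last part of Problem~\ref{prob} is still open, and it is now the only question separating us from the least $\ell$ with $d_\ell=\frac12$. The need for a sixth part comes from the factor $2$ in \eqref{eq:loss}. That factor is needed only for vertices which see more than half of two parts, since for all other vertices \eqref{eq:loss} holds with $f_j^-(u)$ on the right side. Our argument bounds such neighborhoods one at a time, using three parts. A proof for five parts may have to compare the neighborhoods of vertices in different parts.

\begin{problem}
Is every half-dense triangle-free graph with five parts bipartite?
\end{problem}

A positive answer would imply that $d_5=\frac12$, by Lemma~\ref{lem:bip}.

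\medskip

\noindent\textbf{Four parts.}
The exact value of $d_4$ is also unknown, and we have not improved the bounds that follow from \cite{BSTT}. Table~\ref{tab} shows the present state of the problem. Its middle column also uses the bound $d_5\le\frac35$ from Mantel's theorem and the monotonicity of $d_\ell$.

\begin{table}[H]
\centering
\begin{tabular}{ccc}
\toprule
$\ell$ & Earlier results & This paper\\
\midrule
$3$ & $d_3=\frac{\sqrt5-1}{2}$ \cite{BSTT} & \\[2pt]
$4$ & $0.51\le d_4\le d_3$ \cite{BSTT} & \\[2pt]
$5$ & $\frac12\le d_5\le\frac35$ & $\frac12\le d_5\le\frac{15}{28}$\\[2pt]
$6,\dots,11$ & $\frac12\le d_\ell\le\min\{\frac35,\lfloor\ell^2/4\rfloor/\binom\ell2\}$ & $d_\ell=\frac12$\\[2pt]
$\ge12$ & $d_\ell=\frac12$ \cite{Pfe} & \\
\bottomrule
\end{tabular}
\caption{The density that forces a triangle in $\ell$-partite graphs.}
\label{tab}
\end{table}

\end{document}
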